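\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title{Maximizing the number of $q$-colorings uniformly in $q$,\\ and Lazebnik's conjecture for three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\,}

\begin{document}
\maketitle

\begin{abstract}
Linial and Wilf asked which graphs with $n$ vertices and $m$ edges have the most proper $q$-colorings. Loh, Pikhurko, and Sudakov proved that if $q$ is fixed, $m$ is large in terms of $q$, and $m/n^2$ stays below a constant $\kappa_q\approx 1/(q\log q)$, then the answer is a complete bipartite graph with a star removed, plus isolated vertices.

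We remove the dependence on $q$. Up to the position of one edge, the same answer holds for all $q\ge3$ and all $m_0(\epsilon)\le m\le(\frac23-\epsilon)\kappa_qn^2$, and the constant $\frac23$ is best possible. For $q=3$ we drop the assumption that $m$ is large altogether. We prove Lazebnik's 1989 conjecture in full, and find the maximum number of 3-colorings for every pair $n,m$.
\end{abstract}

\section{Introduction}

Let $P_G(q)$ count the \emph{proper $q$-colorings} of a graph $G$, that is, the maps $V(G)\to\{1,\dots,q\}$ under which no edge is monochromatic. Questions about coloring algorithms led Linial \cite{Linial} and Wilf \cite{Wilf} to ask for the graphs with $n$ vertices and $m$ edges for which $P_G(q)$ is largest. We call such graphs \emph{optimal}. Lazebnik \cite{Laz89} settled the case $q=2$. He conjectured that for $q=3$ and $m\le n^2/4$, the maximum is attained by a complete bipartite graph with a star removed, plus isolated vertices. Simonelli \cite{Sim} verified this among bipartite graphs, and Lazebnik, Pikhurko, and Woldar \cite{LPW} proved it when $m=n^2/4$.

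The main advance is due to Loh, Pikhurko, and Sudakov \cite{LPS}. They proved Lazebnik's conjecture for all sufficiently large $m$, and found that the same graphs are optimal for every fixed $q$ at low density. The first two notions below are theirs.

\begin{definition}
Let $a\le b$. A graph is \textbf{semi-complete} if it arises from $K_{a,b}$ by deleting a star with fewer than $a$ edges. It is \textbf{correctly oriented} if the star can be taken with its center in a side of size $b$. We call a graph \textbf{standard} if, apart from isolated vertices, it is either
\textbf{(i)} semi-complete, and correctly oriented if $q\ge4$, or
\textbf{(ii)} a graph $K_{a,b}$ with $a,b\ge2$, plus one pendant or isolated edge.
\end{definition}

Moving the extra edge turns a graph of type (ii) into one of type (i) without changing the number of colorings. Logarithms are natural, and we put
\[
\kappa_q=\left(\sqrt{\tfrac{\log(q/(q-1))}{\log q}}+\sqrt{\tfrac{\log q}{\log(q/(q-1))}}\right)^{-2}.
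\]
Theorem 1.2 of \cite{LPS} states that for fixed $q\ge3$ and $\epsilon>0$, and all sufficiently large $m\le(1-\epsilon)\kappa_qn^2$, every optimal graph is of type (i). Its proof applies the Regularity Lemma and compactness to a program in $2^q-1$ variables. It therefore gives no information when $m$ is small, or when $q$ is allowed to grow freely with $m$. Our first theorem has no such dependence on $q$.

\begin{theorem}\label{thm:sparse}
For every $\epsilon>0$ there is an $m_0$ such that the following holds for \textbf{all} $q\ge3$. If
\[
m_0\le m\le\left(\tfrac23-\epsilon\right)\kappa_qn^2
\qquad\text{or}\qquad
m_0\,q\log q\le m\le(1-\epsilon)\kappa_qn^2,
\]
then every $n$-vertex graph with $m$ edges and the maximum number of $q$-colorings is standard.
\end{theorem}

\noindent\textbf{Remark.}\, Two features here are absent for fixed $q$, and both are unavoidable. Proposition \ref{prop:sharp} shows that $\frac23$ cannot be increased and that type (ii) cannot be omitted.

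\medskip
For three colors we need no lower bound on $m$ beyond the trivial one.

\begin{theorem}\label{thm:three}
Let $q=3$ and $4\le m\le n^2/4$. Then every optimal graph is standard. Hence the maximum number of 3-colorings is the largest value of
\[
3^{\,n-a-b+1}\left(2^a+2^b+2^{\,ab-m+1}-4\right)
\]
over positive integers $a\le b$ with $a+b\le n$ and $0\le ab-m<a$.
\end{theorem}

When $m\le3$, stars are optimal and the formula still holds, so this proves Lazebnik's conjecture for all $n$ and $m$. The proof needs a bound for denser graphs, which turns out to be exact for every $q$. Let $t_r(n)$ be the number of edges of the Tur\'an graph $T_r(n)$.

\begin{theorem}\label{thm:dense}
Let $q\ge3$ and $t_{q-1}(n)<m\le t_q(n)$. The maximum number of $q$-colorings of an $n$-vertex graph with $m$ edges is $q!\cdot2^i$, where $i$ is the largest integer with $0\le i\le\frac{n}{q-1}$ and $t_q(n+i)-in\ge m$.
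\end{theorem}

Graphs with more than $t_3(n)$ edges have no 3-colorings. So Theorems \ref{thm:three} and \ref{thm:dense} determine the maximum for $q=3$ in all cases.

Most work since \cite{LPS} concerns another conjecture of Lazebnik, on the optimality of Tur\'an graphs. Cases of it were proved by Lazebnik and Tofts \cite{LT}, Norine \cite{Norine}, Tofts \cite{Tofts}, and Fuentes \cite{Fuentes}. Ma and Naves \cite{MN} disproved it in general, and described optimal graphs up to $o(n^2)$ edges for fixed $q$. See \cite{survey} for a survey.

\medskip
Section \ref{sec:prelim} fixes notation and collects tools. Section \ref{sec:semi} compares graphs which are nearly complete bipartite. Theorems \ref{thm:sparse}, \ref{thm:dense}, and \ref{thm:three} are proved in Sections \ref{sec:sparse}, \ref{sec:dense}, and \ref{sec:three}, respectively. We end with the questions that remain open, and an appendix of calculations.

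\section{Preliminaries}\label{sec:prelim}

We write $f\sim g$ for $f=(1+o(1))g$, and $(q)_k=q(q-1)\cdots(q-k+1)$. As usual, $N(v)$ and $d(v)$ are the neighborhood and degree of $v$, and $e(\cdot)$ counts edges. Set $L=\log q$ and $\ell=-\log(1-1/q)$, and define
\[
p(G)=P_G(q)/q^{|V(G)|},\qquad z(G)=\log p(G)+\ell\,e(G).
\]
Thus $p(G)$ is the probability that a uniformly random coloring is proper, and $z$ vanishes on forests. Isolated vertices affect neither quantity, and deleting a bridge does not change $z$. For a coloring $\phi$ and a vertex set $S$, let $X_S=1-|\phi(S)|/q$. Adding a new vertex with neighborhood $S$ multiplies $p$ by the mean of $X_S$ over proper colorings. Giving one side of $K_{a,b}$ a single color shows that
\begin{equation}\label{eq:lower}
p(K_{a,b})\ge q^{1-a}(1-1/q)^b.
\end{equation}

As in \cite{LPS}, we may \emph{glue} the nontrivial components of $G$ by identifying one vertex from each. This preserves $p$. A standard graph with a cycle and a cut vertex is some $K_{a,b}$ plus a pendant edge. So if the glued graph is standard and has a cycle, then $G$ is standard too.

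We use the following inequality of Sah, Sawhney, Stoner, and Zhao \cite{SSSZ}, in which we have divided both sides by $q^{|V(G)|}$.

\begin{theorem}\label{thm:sssz}
For every graph $G$ and every $q$, we have $p(G)\le\prod_{uv\in E(G)}p(K_{d(u),d(v)})^{1/(d(u)d(v))}$.
\end{theorem}

Accordingly, put $\psi(d,d')=-\log p(K_{d,d'})/(dd')$. The next estimates are proved in the appendix.

\begin{lemma}\label{lem:K}
Let $1\le d\le d'$.
\begin{description}
\item[(i)] $\psi$ is symmetric and nonincreasing in each variable, and $\psi(d,d')\ge1/(qd)$.
\item[(ii)] If $d'\ge q(d+L+1)$, then $-\log p(K_{d,d'})\ge(d-1)L+d'/q-d-1$.
\item[(iii)] $z(K_{d,d'})\le8(dd')^2e^{\xi}/q^3$, where $\xi=d'/(q-d)$ if $d\le q/2$, and $\xi=0$ otherwise.
\end{description}
\end{lemma}

\section{Semi-complete graphs}\label{sec:semi}

The comparisons in this section hold for all values of the parameters.

\begin{lemma}\label{lem:side}
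Let $q\ge2$ and $1\le k\le a<b$. Joining a new vertex to $k$ vertices of the smaller side of $K_{a,b}$ gives at least as many colorings as joining it to $k$ vertices of the larger side. It gives strictly more if $q\ge3$ and $k\ge2$.
\end{lemma}

\begin{proof}
Take a uniformly random proper coloring of $K_{a,a}$, and let $s,s'$ be the numbers of colors on its sides $A,B$. The pair $(s,s')$ has a symmetric distribution. Given this pair, the color classes form a uniformly random partition of $A$ into $s$ blocks. Let $\eta(s)$ be the conditional expectation of the number of colors absent from a fixed $k$-set $S\subset A$. Our two graphs arise by adding a vertex joined to $S$, together with $b-a$ vertices joined to all of $A$ or to all of $B$, respectively. The difference of their numbers of colorings is therefore $P_{K_{a,a}}(q)$ times
\[
\tfrac12\,\E\Big[\big(\eta(s)-\eta(s')\big)\big((q-s)^{b-a}-(q-s')^{b-a}\big)\Big].
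\]

It suffices to show that $\eta$ is nonincreasing. Color $A$ uniformly at random, one vertex at a time and starting with $S$. The number of colors seen so far is a Markov chain with steps $0$ and $1$. Run two copies of it backwards from the final values $s$ and $s+1$, independently until they meet and together afterwards. They never cross, so $\eta(s)\ge\eta(s+1)$. Finally, $\eta(1)>\eta(2)$ if $k\ge2$, and $(s,s')=(1,2)$ then has positive probability if $q\ge3$.
\end{proof}

Apply the lemma to $K_{a-1,b}$ with $k=a-1$. The first graph is $K_{a-1,b+1}$, and the second is $K_{a,b}$ minus a nonempty star. Hence
\begin{equation}\label{eq:imb}
P_{K_{a,b}}(q)\le P_{K_{a-1,b+1}}(q)\quad\text{for }2\le a\le b,\text{ strictly if }q\ge3.
\end{equation}
(The weak inequality also follows from the strong log-convexity of the Bell polynomials \cite{CWY}.)

For $q\ge4$, Lemma 5.1 of \cite{LPS} proves the next statement when $a$ and $b/a$ are large in terms of $q$, and the authors ask to remove that restriction. We use their footprints, but match them up differently.

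\begin{lemma}\label{lem:star}
Let $q\ge3$ and $r<a\le b$. Among the graphs obtained by deleting $r$ edges from $K_{a,b}$, those with the most $q$-colorings are semi-complete, and correctly oriented if $q\ge4$.
\end{lemma}

\begin{proof}
Let $A,B$ be the sides of sizes $a,b$. The \emph{footprint} of a coloring is its set $F$ of monochromatic pairs in $A\times B$. It consists of deleted edges, and is a disjoint union of complete bipartite graphs. Suppose that it has $k\ge1$ components, which cover $s$ vertices of $A$ and $t$ of $B$. Then it is the footprint of exactly $n_F=(q)_kP_{K_{a-s,b-t}}(q-k)$ colorings. Choose a spanning forest of $F$. This has $j=s+t-k$ edges and determines $F$, so at most $\binom rj$ footprints have a given value of $j$.

In the correctly oriented graph, each of the $\binom rj$ sets of $j$ deleted edges is the footprint of $qP_{K_{a-j,b-1}}(q-1)$ colorings. So it is enough to observe that
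\[
n_F\ \le\ qP_{K_{a-s,b-t+k-1}}(q-1)\ \le\ qP_{K_{a-j,b-1}}(q-1).
\]
For the first inequality, give $k-1$ fixed vertices of the second side colors which are used nowhere else. The second inequality is \eqref{eq:imb}, since the two graphs have the same order, and $a-j$ is at most both $a-s$ and $b-t+k-1$.

If the deleted edges do not form a star, two disjoint ones make the first inequality strict. If they form a star centered in $A$, with $r\ge2$, $a<b$, and $q\ge4$, then any two of them make the second one strict.
\end{proof}

When $q=3$, the same count shows that deleting an $r$-edge star from $K_{a,b}$, on either side, leaves
\begin{equation}\label{eq:g}
3g(a,b,r)\ \text{ colorings, where }\ g(a,b,r)=2^a+2^b+2^{r+1}-4,
\end{equation}
provided that the graph stays connected (compare \cite[Lemma 5.2]{LPS}).

\section{Exact result for sparse graphs}\label{sec:sparse}

We first drop the restriction on the number of vertices. Call a graph with $m$ edges \emph{extremal} if it maximizes $p$ among all graphs with $m$ edges.

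\begin{proposition}\label{prop:main}
Let $q,m\to\infty$ in any manner, and let $G$ be a connected extremal graph. Then $G$ is eventually standard, and $|V(G)|^2\le(\frac32+o(1))mqL$. If $m/(qL)\to\infty$, then $|V(G)|^2\sim mqL$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Fix $\epsilon$, and suppose that there are counterexamples with $m_0\to\infty$. By \cite[Theorem 1.2]{LPS}, quoted in the introduction, we have $q\to\infty$. Then $\kappa_q\sim1/(qL)$, so Proposition \ref{prop:main} provides an extremal graph with at most $n$ vertices. Hence every optimal graph is extremal. It has a cycle, because $z(C_4)>0$. Glue its components and apply the proposition again.
\end{proof}

\subsection{Structure of proof}

Let $G$ be as in Proposition \ref{prop:main}, with maximum degree $\Delta$. By passing to subsequences, we may assume that one of the following holds.

\begin{description}
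\item[Case I: $m/(qL)\to\infty$.] We show that the vertices of high degree almost always share one color.
\item[Case II: $m=O(qL)$ and $\Delta=\Omega(m)$.] We use symmetrization to show that all but boundedly many vertices have the same neighborhood.
\item[Case III: $m=O(qL)$ and $\Delta=o(m)$.] We show that $z$ essentially counts 4-cycles.
\end{description}

Padding with isolated edges shows that $z(G)\ge z(H)$ for every graph $H$ with at most $m$ edges. One consequence is:
\begin{equation}\label{eq:dom}
\text{if $d(u)\ge2$, no neighbor $x$ of $u$ is adjacent to all the other neighbors of $u$.}
\end{equation}
Otherwise $X_{N(u)}=X_{N(u)-x}-1/q<(1-1/q)X_{N(u)-x}$ on all proper colorings of $G-u$, and so $z(G)<z(G-ux)$. The next lemma will finish Cases I and II.

\begin{lemma}\label{lem:end}
Let $A$ be an independent set in $G$, with $2\le a=|A|\le b=|N(A)|$. If $b+e(G-A)\le\lceil m/a\rceil$, then $G$ is standard.
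\end{lemma}

\begin{proof}
Let $k=e(G-A)$. As $m\le ab+k$, we get $k\le\lceil k/a\rceil$, so $k\le1$. If $k=0$, then $m>a(b-1)$, and Lemma \ref{lem:star} applies. If $k=1$, then $m>ab$, so $G$ is $K_{a,b}$ plus one edge. By \eqref{eq:dom}, that edge is pendant.
\end{proof}

Cases II and III require the effect of adding one edge. By Whitney's theorem, triangles and 4-cycles govern $P_G(q)$ when $q$ is huge (see \cite{Laz91}). We need a version which assumes only that degrees are small compared with $q$. Write $D(v)=\sum_{x\in N(v)}d(x)$.

\begin{lemma}\label{lem:edge}
Let $H$ have maximum degree at most $\delta q$, where $\delta\ge1/q$ is below a small absolute constant. Let $u,v$ be nonadjacent, with $j$ common neighbors and $\pi$ paths of length three between them. Then
\[
q^3\big(z(H+uv)-z(H)\big)=\pi-(1+O(\delta))\,qj+O(\delta D(v)).
\]
\end{lemma}

\begin{proof}
Call $\gamma=z(H+uv)-z(H)$ the increment. Let $e^\sigma/q$ be the probability that $u$ and $v$ agree in a uniformly random proper coloring of $H$. Given all other colors, a vertex has between $(1-\delta)q$ and $q$ choices. So any two vertices agree with probability at most $1/((1-\delta)q)$. Hence the color of $u$ is available to $v$ with probability $1-O(\delta)$, and $\sigma=O(\delta)$. This gives
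\[
\gamma=\log\Big(1-\frac{e^\sigma-1}{q-1}\Big)=-(1+O(\delta))\,\sigma/q=O(\delta/q).
\]

Let $H'$ be the simple graph obtained by identifying $u$ with $v$. Then $e^\sigma=p(H')/p(H)$, so
\[
\sigma=j\ell+z(H')-z(H).
\]
Up to an isolated vertex, both $H$ and $H'$ are built from $H-v$ by adding at most one edge at each $x\in N(v)$. Degrees stay below $2\delta q$ along the way. Each of these increments is $O(\delta/q)$, so $\sigma=j\ell+O(\delta d(v)/q)$. As $j\le d(v)$, we obtain the better estimate $\gamma=-j/q^2+O(\delta d(v)/q^2)$.

Now apply this estimate to the same added edges, with $x$ in the role of $v$. If $t(\cdot)$ counts triangles, we get
\[
z(H')-z(H)=-\big(t(H')-t(H)\big)/q^2+O(\delta D(v)/q^2).
\]
Here $t(H')-t(H)=e(N(u)\cup N(v))-e(N(u))-e(N(v))=\pi+O(\delta qj)$. Thus $\sigma=(1+O(\delta))j/q-\pi/q^2+O(\delta D(v)/q^2)$. The lemma follows because $\pi\le D(v)$.
\end{proof}

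\subsection{Case I: few colors}

Put $\alpha=\sqrt{m/(qL)}\to\infty$, $\beta=m/\alpha$, and $\Lambda=\alpha L=\beta/q$. By \eqref{eq:lower} with $a=\lceil\alpha\rceil$, we have $p(G)\ge e^{-(2+o(1))\Lambda}$.

\step{Claim 1.} \emph{Every graph $H$ with $m$ edges has $-\log p(H)\ge(2-o(1))\Lambda$. If $-\log p(H)\sim2\Lambda$, then $H$ has disjoint vertex sets $A',B'$ with $|A'|\sim\alpha$, $|B'|\sim\beta$, and $e(A',B')\sim m$.}

\begin{proof}
We may assume that $-\log p(H)\le3\Lambda=3m/(q\alpha)$. Let $\omega=\min\{\alpha,L\}^{1/10}$. Call an edge whose ends have degrees $d\le d'$ \emph{good} if
\[
dd'\le\omega m,\qquad d>\alpha/\omega,\qquad d'>\beta/\omega^2,
\]
and \emph{bad} otherwise. The sum of $dd'$ over all edges is at most $2m^2$, so at most $2m/\omega$ edges violate the first condition.

We show that every other bad edge has $\psi(d,d')\ge\omega/(q\alpha)$. If $d\le\alpha/\omega$, this is Lemma \ref{lem:K}(i). Otherwise, by monotonicity it suffices to consider $d=\lceil\sqrt{\omega m}\rceil$ and $d'=\lceil\beta/\omega^2\rceil$. Let $s=\lceil\omega^2\sqrt{qL}\rceil$, so that $s=o(d)$ and $s\le q^{0.6}$. Splitting according to whether the side of size $d$ uses at most $s$ colors,
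\[
p(K_{d,d'})\le q^s(s/q)^d+e^{-sd'/q}\le e^{-dL/3}+e^{-(1-o(1))dL/\sqrt\omega}\le e^{-2dL/\omega}.
\]
This suffices, since $L/(\omega d')\sim\omega/(q\alpha)$. By Theorem \ref{thm:sssz}, there are now at most $5m/\omega$ bad edges in total.

A good edge has $d\le\omega^3\alpha$, so Lemma \ref{lem:K}(ii) applies and gives $\psi(d,d')\ge(1-o(1))\big(L/d'+1/(qd)\big)$. Discard the isolated vertices, and those at which more than an $\omega^{-1/2}$ fraction of the edges are bad. They meet $o(m)$ edges. Among the others, let $A'$ contain those of degree above $\beta/\omega^2$, and $B'$ those of degree at most $\omega^3\alpha$ (degrees are taken in $H$). Then $e(A',B')\sim m$. Summing over good edges in Theorem \ref{thm:sssz},
\[
-\log p(H)\ge(1-o(1))\big(L|A'|+|B'|/q\big)=(1-o(1))\,\Lambda\,\big(|A'|/\alpha+|B'|/\beta\big).
\]
As $|A'||B'|\ge(1-o(1))\alpha\beta$, both assertions follow from the inequality of arithmetic and geometric means.
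\end{proof}

Let $A$ be the set of vertices of $G$ with degree at least $\beta/6$, and let $a=|A|$, $b=|N(A)|$, $J=G-A$, $k=e(J)$.

\step{Claim 2.} \emph{The set $A$ is monochromatic in all but an $o(1/q)$ fraction of the proper colorings of $G$. Moreover, $a\sim\alpha$, $b\sim|V(G)|\sim\beta$, and $k=o(m)$.}

\begin{proof}
Take $A',B'$ from Claim 1. There is $A_0\subset A'$ with $|A_0|\sim\alpha$, all of whose vertices have $(1-o(1))\beta$ neighbors in $B'$. If $A_0$ receives $s$ colors, then the vertices of $B'$ lose at least $(1-o(1))s\beta$ choices in total. So the colorings with $s\ge2$ contribute at most
\[
\sum_{s\ge2}q^s(s/q)^{|A_0|}e^{-(1-o(1))s\Lambda}\le e^{-(3-o(1))\Lambda}
\]
to $p(G)$. Here we used $s^{|A_0|}\le e^{s|A_0|}$ and $L+|A_0|=o(\Lambda)$.

For $s=1$, color the other vertices so that each has an earlier neighbor. This gives $p(G)\le(1+o(1))q^{1-|A_0|}e^{-(|V(G)|-|A_0|)/q}$, whence $|V(G)|\sim\beta$. Consequently, each $x\in A\setminus A_0$ has at least $(\frac16-o(1))\beta$ neighbors in $N(A_0)$. If $A_0$ is monochromatic and $x$ has another color, those neighbors must avoid two colors. Such colorings contribute at most $e^{-(13/6-o(1))\Lambda}$ to $p(G)$. There are only $e^{o(\Lambda)}$ choices for $x$, and $\Lambda/L\to\infty$, which proves the first assertion.

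In particular, $A$ is independent. Only $o(m)$ edges avoid $A_0$, so $|A\setminus A_0|=o(\alpha)$ and $k=o(m)$.
\end{proof}

\step{Claim 3.} \emph{We have $b+k\le\lceil m/a\rceil$.}

\begin{proof}
Let $Q$ be the probability that a random coloring of $J$ is proper and avoids color 1 on $N(A)$. By Claim 2, $p(G)=(1+o(1/q))q^{1-a}Q$. Comparing $G$ with $K_{a,\lceil m/a\rceil}$ by \eqref{eq:lower},
\begin{equation}\label{eq:Q}
-\log Q\le\big(\lceil m/a\rceil+o(1)\big)\ell\le\big(b+\lceil k/a\rceil+o(1)\big)\ell.
\end{equation}

Set $\gamma=3/(q\alpha)$. For any subgraph $J'$ of $J$, a random $(q-1)$-coloring of $J'$ is proper with probability at most $e^{-\gamma e(J')}$. To see this, apply Claim 1 with $q-1$ colors to a disjoint union of copies of $J'$ having $(\frac14+o(1))m$ edges. Let $W=V(J)\setminus N(A)$. Summing over the set $I\subset W$ which receives color 1,
\[
Q\le\sum_Iq^{-|I|}\Big(1-\frac1q\Big)^{|V(J)|-|I|}e^{-\gamma(k-\sum_{w\in I}d(w))}
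=e^{-b\ell-\gamma k}\prod_{w\in W}\Big(1+\frac{e^{\gamma d(w)}-1}{q}\Big).
\]
Since $d(w)<\beta/6$, we have $e^{\gamma d(w)}\le\sqrt q$. So the product is at most $\exp(2\gamma k/\sqrt q)$, and $-\log Q\ge\big(b+(3-o(1))k/a\big)\ell$. With \eqref{eq:Q}, this forces $k<a$, and so $\lceil m/a\rceil\le b+1$.

Keeping only $\min\{k,2\}$ edges of $J$ shows that $-\log Q\ge(b+\min\{k,2\}-o(1))\ell$. By \eqref{eq:Q} again, $k\le1$ and the claim holds.
\end{proof}

Lemma \ref{lem:end} now finishes Case I, as $\beta^2=mqL$.

\subsection{Case II: many colors and a large degree}

A graph with at most $m$ edges has chromatic number $O(\sqrt m)=o(q)$. So any proper coloring of $O(\sqrt m)$ of its vertices extends to the whole graph, using fresh colors. We begin with a form of Zykov's symmetrization \cite{Zykov} which keeps the number of edges fixed.

\step{Claim 1.} \emph{In any extremal graph, let $U,U'$ be disjoint sets with equal degree sums, whose union is independent. Then $Y=\prod_{u\in U}X_{N(u)}$ and $Y'=\prod_{u\in U'}X_{N(u)}$ agree on all proper colorings of the other vertices.}

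\begin{proof}
Replacing $U'$ by a copy of $U$, or $U$ by a copy of $U'$, preserves the number of edges. So $\E Y^2$ and $\E Y'^2$ are both at most $\E YY'$, which gives $\E(Y-Y')^2\le0$.
\end{proof}

\step{Claim 2.} \emph{The graph $G$ has at most $\sqrt{2m}$ vertices of degree 1. Nonadjacent vertices of the same bounded degree $d\ge2$ have the same neighborhood.}

\begin{proof}
Replace all bridges of $G$ by isolated edges. The result is extremal and is not a forest, so it has a vertex $u$ of degree $2\le d\le\sqrt{2m}$. If there were $d$ isolated edges, Claim 1 would give $X_{N(u)}=(1-1/q)^d$ identically. This fails when $N(u)$ receives distinct colors.

Next let $u,u'$ be nonadjacent of degree $d$, and suppose that $x\in N(u)\setminus N(u')$. By \eqref{eq:dom}, some other $y\in N(u)$ is not adjacent to $x$. Give $N(u)\cup N(u')$ distinct colors, except that $x$ and $y$ agree. Then $X_{N(u)}\ne X_{N(u')}$, contrary to Claim 1.
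\end{proof}

Since $G$ has $\Omega(m)$ vertices, it has an independent set of $\Omega(m)$ vertices with one bounded degree $a\ge2$. They have the same neighborhood $A$. Let $B$ consist of all vertices with neighborhood $A$, so that $b=|B|=\Omega(m)$, and let $W=V(G)\setminus(A\cup B)$.

Suppose that we condition a random proper coloring on the partition of $A$ into color classes. On $A\cup W$ it is then a uniformly random proper coloring of a \emph{quotient graph}, in which each class is a single vertex and these vertices form a clique. The same is true after deleting edges inside $W$.

\step{Claim 3.} \emph{The set $W$ has bounded size.}

\begin{proof}
By Claim 2, no vertex of $W$ has degree $a$. Suppose that $W$ contains $2a-1$ independent vertices of degree $O(\sqrt m)$. Then $a$ of them have their degrees all above $a$, or all below $a$. By pigeonhole, some nonempty subset $U$ of these has degree sum $ka$, for an integer $k=O(\sqrt m)$. Apply Claim 1 to $U$ and $k$ vertices of $B$, giving distinct colors to $A\cup N(U)$. We get $\prod_{u\in U}(1-d(u)/q)=(1-a/q)^k$. This is impossible, because $(1-x/q)^{1/x}$ is strictly decreasing in $x$.

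At most $2\sqrt m$ vertices have degree above $\sqrt m$, so Tur\'an's theorem now gives $|W|=O(\sqrt m)$. Then all vertices of $W$ have degree $O(\sqrt m)$, and $G[W]$ has no independent set of size $2a-1$.

Suppose that $|W|\to\infty$. By Ramsey's theorem and averaging, $G[W]$ has $\Omega(|W|^3)$ triangles, so some edge $xy$ lies in $\Omega(|W|)$ of them. By Lemma \ref{lem:edge}, adding $xy$ to any quotient graph of $G-xy$ changes $z$ by at most $-\Omega(|W|/q^2)+O(|W|^2/q^3)<0$. So $x$ and $y$ agree with probability above $1/q$ in each quotient graph, and hence in $G-xy$. Then $z(G)<z(G-xy)$, a contradiction.
\end{proof}

Let $K$ be the complete bipartite graph between $A$ and $B$, and let $\mu$ be the distribution of colors on $A$ in a random proper coloring of $K$. Let $\rho$ be the probability under $\mu$ that two given vertices $x,y\in A$ agree. If $A-x$ has $s$ colors, then $x$ agrees with $y$ with conditional probability $1/\big(s+(q-s)(1-\frac1{q-s})^b\big)$. Therefore
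\begin{equation}\label{eq:rho}
\rho\ge1/(a+qe^{-b/q}),\qquad\text{and so}\qquad\rho-1/q>0\ \text{ and }\ \rho/q=o(\rho-1/q).
\end{equation}

\step{Claim 4.} \emph{The set $A$ is independent.}

\begin{proof}
Suppose that $A$ spans $k\ge1$ edges, and delete them to obtain $G'$. As $W$ is bounded, the colors on $A$ in $G'$ follow $\mu$ up to a pointwise factor $1+O(1/q)$. Consider the probability in $G'$ that some deleted edge is monochromatic. If $b/q\to\infty$, it is at least $(1-o(1))\rho>k/q$. If $b=O(q)$, then $\mu$ has bounded density with respect to the uniform distribution. So the probability is at least $k\rho(1-O(1/q))-O(1/q^2)$, which again exceeds $k/q$ by \eqref{eq:rho}. In both cases $z(G)<z(G')$, which is impossible.
\end{proof}

\step{Claim 5.} \emph{We have $|N(A)|+e(W)\le\lceil m/a\rceil$.}

\begin{proof}
For an $s$-set $S\subset A$, put $Z_S=X_S(1-1/q)^{-s}$ and $f(s)=\log\E_\mu Z_S$. Then $f(0)=f(1)=0$ and $f(2)\sim(\rho-1/q)/q$, so $\rho/q^2=o(f(2))$. The function $f$ is convex. Indeed, $\E_\mu X_S$ is a constant multiple of $\E\big[X_B^{a-s}X_{B+w}^s\big]$, where $B$ and a new vertex $w$ are colored uniformly at random, and this is log-convex in $s$.

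Let $s_w=|N(w)\cap A|$ for $w\in W$. Lemma \ref{lem:edge}, applied in the quotient graphs, shows that each edge inside $W$ adds at most $O(q^{-3})$ to $z$. Also $Z_S=1+O(1/q)$ always, and $Z_S=1+O(1/q^2)$ outside the event, of probability $O(\rho)$, that $A$ repeats a color. Expanding the product of the $Z_{N(w)\cap A}$ gives
\begin{equation}\label{eq:f}
z(G)-z(K)\le\sum_{w\in W}f(s_w)+O(\rho/q^2).
\end{equation}

Let $k=m-ab=ia+j$, with $0\le j<a$. Form $G^*$ by adding to $K$ a vertex joined to $j$ vertices of $A$, and $i$ vertices joined to all of $A$. The same expansion gives $z(G^*)-z(K)=if(a)+f(j)+O(\rho/q^2)$.

Write $f(s)=f(2)\max\{s-1,0\}+f_1(s)$. Then $f_1$ is convex and nondecreasing with $f_1(0)=0$, so $\sum_wf_1(s_w)\le if_1(a)+f_1(j)$. If $h$ vertices of $W$ have $s_w\ge1$, then $\sum_w\max\{s_w-1,0\}=k-e(W)-h$. The corresponding sum for $G^*$ is $k-\lceil k/a\rceil$. Now \eqref{eq:f} yields
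\[
0\le z(G)-z(G^*)\le\big(\lceil k/a\rceil-e(W)-h+o(1)\big)f(2).
\]
As $|N(A)|=b+h$, the claim follows.
\end{proof}

So $G$ is standard by Lemma \ref{lem:end}. It remains to bound $|V(G)|\sim b\sim m/a$. If $b\le2qL$, then $b^2\le mqL$. Otherwise Lemma \ref{lem:K}(ii), and \eqref{eq:lower} for $K_{a+1,\lceil m/(a+1)\rceil}$, give
\[
(a-1)L+\frac bq-O(1)\le-\log p(G)\le aL+\frac{ab}{(a+1)q}+O(1).
\]
Thus $b\le(1+o(1))(a+1)qL$, and $b^2\le(\frac{a+1}a+o(1))mqL$. As $a\ge2$, Case II is complete.

\subsection{Case III: many colors and small degrees}

\step{Claim 1.} \emph{We have $m=O(q)$.}

\begin{proof}
Suppose that $\lambda=m/q\to\infty$. Theorem \ref{thm:sssz} and Lemma \ref{lem:K}(iii) give $z(G)\le16m^2e^{2\Delta/q}/q^3=e^{o(\lambda)}/q$. This tends to zero, as $\lambda=O(L)$. On the other hand, with $b=\lfloor m/2\rfloor$,
\[
e^{z(K_{2,b})}=\tfrac1q\big(1-\tfrac1q\big)^{-b}+\big(1-\tfrac1q\big)\big(1-\tfrac1{(q-1)^2}\big)^b\ge1+e^{\lambda/3}/q.
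\]
So $z(K_{2,b})>z(G)$, a contradiction.
\end{proof}

In particular $|V(G)|^2=O(mq)$, and we need only show that $G$ is standard. All graphs below have at most $m$ edges and maximum degree $o(m)=o(q)$. We call a change in $q^3z$ a \emph{gain} or a \emph{loss}. By Lemma \ref{lem:edge}, adding an edge at $v$ gains at most the number of new 4-cycles plus $o(D(v))$. If no triangle is created, the gain equals that number up to $o(D(v))$. Note that always $D(v)\le2m$.

\step{Claim 2.} \emph{Every edge of $G$ lies in $O(1)$ triangles. There are disjoint sets $A_0,B_0$, with sizes tending to infinity, such that $e(A_0,B_0)\sim|A_0||B_0|\sim m$.}

\begin{proof}
If an edge $uv$ lies in $j$ triangles, then $0\le q^3(z(G)-z(G-uv))\le3m-(1-o(1))qj$. So $j=O(1)$. Let $\pi_{uv}$ be the number of 4-cycles through $uv$. Each is determined by its edge opposite to $uv$, unless both ends of that edge are common neighbors of $u$ and $v$. Hence $\pi_{uv}\le m+O(1)$.

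Comparing $G$ with $K_{s,s}$ for $s=\lfloor\sqrt m\rfloor$ shows that $G$ has at least $(\frac14-o(1))m^2$ 4-cycles. So $\pi_{uv}\sim m$ for all but $o(m)$ edges. Furthermore, $\pi_{uv}\le d(u)d(v)$ and $D(v)\le m+e(N(v))\le(1+o(1))m$, so
\[
\sum_{uv\in E(G)}d(u)d(v)=\tfrac12\sum_vd(v)D(v)\le(1+o(1))m^2.
\]
Thus some edge has $\pi_{uv}\sim d(u)d(v)\sim m$. Take $A_0=N(v)\setminus N(u)$ and $B_0=N(u)\setminus N(v)$, and recall that $\Delta=o(m)$.
\end{proof}

Fix $\tau=0.72$, which satisfies $\tau^2>\frac12$ and $\tau<\frac34$. Let $A$ be the set of vertices adjacent to at least a $\tau$ fraction of $B_0$. Define $B$ in the same way from $A_0$. These sets differ from $A_0$ and $B_0$ in $o(|A_0|)$ and $o(|B_0|)$ vertices, respectively. Two vertices in the same set have unboundedly many common neighbors, so $A$ and $B$ are independent. Every vertex of $B$ has a neighbor in $A$, so they are also disjoint. We may assume that $a=|A|\le b=|B|$.

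Call the bipartite graph $G_0=G[A\cup B]$ the \emph{core}, and write $d_0$ for its degrees. We have $e(G_0)\sim ab\sim m$. So all but an $o(1)$ fraction of the vertices of each side are \emph{typical}, meaning that they are adjacent to all but an $o(1)$ fraction of the other side.

We can spend $j=o(m)$ spare edges on new vertices, each joined to all $a'\sim a$ typical vertices of $A$, except that the last may get only $i<a'$ of them. This creates at least $(1-o(1))b\cdot\frac12\big(j(a'-1)-i(a'-i)\big)$ 4-cycles. In a bipartite graph containing the core, it therefore gains at least
\begin{equation}\label{eq:spend}
(j-a/4)\,m/2-o((j+a)m).
\end{equation}

Suppose that there are vertices outside the core. For each such vertex $x$, consider the sum of $d_0$ over $N(x)\cap A$, and the sum over $N(x)\cap B$. Let $M=\theta m$ be the largest of all these sums, attained by a vertex $x^*$ on a side $S\in\{A,B\}$. Then $\theta\le\tau+o(1)$, and $M\to\infty$ because $G$ is connected. Let $G_1$ consist of the core and the $d^*$ edges from $x^*$ to $S$. All core degrees tend to infinity, so $d^*=o(M)$.

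\step{Claim 3.} \emph{If $G\ne G_0$, then $G=G_1$.}

\begin{proof}
Suppose that $k\ge1$ edges of $G$ are not in $G_1$. We count the 4-cycles which use them. If an outside vertex has $s$ neighbors on one side of the core, then at most $(s-1)M/2$ 4-cycles consist of this vertex, two of those neighbors, and another core vertex. This accounts for at most $kM/2$ cycles. A 4-cycle with two or more outside vertices has two disjoint edges outside $G_0$, at most one of which is in $G_1$. There are at most $2k(k+d^*)$ such cycles. Also $D(x)\le2M+2(k+d^*)$ for outside vertices $x$. So passing from $G$ to $G_1$ loses at most
\begin{equation}\label{eq:loss}
k\big(M/2+o(M)+O(k)\big).
\end{equation}

We now add $k$ edges to $G_1$ more profitably. Let $n_1=|S|$ and let $n_2$ be the size of the other side. The number $h$ of typical vertices of $S$ not adjacent to $x^*$ is at least $(1-\theta-o(1))n_1\ge0.27a$. Join $x^*$ to these in turn. A typical vertex shares $(1-o(1))d_0(u)$ neighbors with each $u\in S$, so the $i$th new edge gains at least $(1-o(1))(M+(i-1)n_2)$. If $k\le h$, the total exceeds \eqref{eq:loss}, since $M,n_2\to\infty$.

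If $k>h$, spend the other $k-h$ edges as in \eqref{eq:spend}. As $hn_2\ge(1-\theta-o(1))m$, the total gain is at least
\[
\frac{kM}2+\frac{(k-h)(1-\theta)m}2+\Big(\frac h2-\frac a8\Big)m-o(km)\ \ge\ \frac{kM}2+(0.03-o(1))km.
\]
This also exceeds \eqref{eq:loss}, since $k=o(m)$. Either way, $G$ is not extremal.
\end{proof}

\step{Claim 4.} \emph{The graph $G$ is standard.}

\begin{proof}
We now know that $G$ is bipartite. For a core vertex $u$, let $\theta_u\ge\tau-o(1)$ be the fraction of the other side adjacent to it. Adding a missing edge $uv$ of the core gains $(\theta_u\theta_v+o(1))m$. A vertex $v$ lies in at most $d(v)D(v)/2$ 4-cycles, so deleting it loses at most $(\frac12+o(1))d(v)D(v)$.

First let $G=G_0$. If at least $a$ edges are missing, delete a vertex $v\in B$ and add $d(v)$ of the other missing edges. This is an improvement, as $\tau^2>\frac12$. So fewer than $a$ edges are missing, and Lemma \ref{lem:star} applies.

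Now let $G=G_1$. Deleting an edge at $x^*$ loses at most $(\tau+o(1))m$, and deleting all of them loses at most $(\frac\tau2+o(1))d^*m$. Suppose that the core is not complete, and let $u$ minimize $\theta_u$. If $\theta_u\ge0.9$, move one edge from $x^*$ to a missing position, where it gains at least $(0.81-o(1))m$. Otherwise let $n'$ be the size of the side opposite to $u$. Remove $j=\min\{d^*,\lfloor n'/20\rfloor\}$ edges from $x^*$, and join $u$ to $j$ typical non-neighbors. The average gain is at least $(\tau-o(1))m$ if $j=d^*$, and at least $(\tau+\frac1{40}-o(1))m$ otherwise. Each of these moves improves $G$, so the core is complete.

If $S=A$, or $a=b$, or $d^*=1$, then $G$ is standard. Otherwise, Lemma \ref{lem:side} rules out $d^*\le a$. Finally, if $d^*>a$, delete $x^*$ and spend its edges as in \eqref{eq:spend}. This gains at least $(\frac38-o(1))d^*m$, which exceeds the loss because $\tau<\frac34$.
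\end{proof}

This finishes Case III, and with it the proofs of Proposition \ref{prop:main} and Theorem \ref{thm:sparse}.

\section{Exact result for dense graphs}\label{sec:dense}

We follow \cite{LPS,LT} in bounding the number of colorings by the degrees in a clique. Suppose that an $n$-vertex graph $G$ has a $q$-clique with degree sum $\Sigma$. Once the clique is colored, another vertex with $i$ neighbors in it has at most $q-i\le2^{q-1-i}$ choices. These exponents add up to $(q-1)n-\Sigma$, so
\begin{equation}\label{eq:clique}
P_G(q)\le q!\cdot2^{(q-1)n-\Sigma}.
\end{equation}
Put $M(n,j)=t_q(n+j)-jn$. Adding a part of size $j$ to $T_{q-1}(n)$ shows that $M(n,j)\ge t_{q-1}(n)$, with equality when the result is a Tur\'an graph. Equality holds, for instance, when $j=\lfloor n/(q-1)\rfloor$.

\begin{lemma}\label{lem:dense}
Let $j\ge0$. If $G$ has $n$ vertices and more than $M(n,j)$ edges, then $P_G(q)\le q!\cdot2^{j-1}$.
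\end{lemma}

\begin{proof}
We induct on $n$. By Tur\'an's theorem, $G$ has a $q$-clique. Suppose that some vertex $v$ of the clique has degree at most
\[
M(n,j)-M(n-1,j)=n-1-\lfloor(n+j-1)/q\rfloor.
\]
Then induction applies to $G-v$, and each coloring of $G-v$ extends to $v$ in at most one way. If there is no such vertex, then $\Sigma\ge qn-(n+j-1)$, and we apply \eqref{eq:clique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Since $m>t_{q-1}(n)$, we have $i<\lfloor n/(q-1)\rfloor$ and $M(n,i+1)<m\le M(n,i)$. Lemma \ref{lem:dense} gives the upper bound.

As $M(n,i)-M(n,i+1)=\lfloor(n+i)/q\rfloor-i$, all parts of $T_q(n+i)$ have more than $i$ vertices. Take two parts, of sizes $x+i$ and $y+i$. Replace them by $K_{x,y}$ and $i$ further vertices, and join all of these to the other $q-2$ parts. The result has $n$ vertices, $M(n,i)$ edges, and $q!\cdot2^i$ colorings. Deleting the surplus edges destroys no colorings.
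\end{proof}

\section{Exact result for 3 colors}\label{sec:three}

In this section $q=3$ and $c(G)=P_G(3)/3$. A connected $n$-vertex graph has $c(G)\le2^{n-1}$, with equality only for trees. Lemma \ref{lem:dense} with $j=\lceil n/2\rceil-1$ shows that for every $n$-vertex graph,
\begin{equation}\label{eq:mantel}
e(G)>\lfloor n^2/4\rfloor\quad\Longrightarrow\quad c(G)\le2^{\lceil n/2\rceil-1}.
\end{equation}
The key is to solve the problem for connected graphs, where the answer is the function $g$ from \eqref{eq:g}.

\begin{proposition}\label{prop:conn}
Let $1\le a\le b$ and $0\le r\le b-a$. Every connected graph $G$ with $a+b$ vertices and at least $ab-r$ edges has $c(G)\le g(a,b,r)$. If equality holds with $a\ge2$, $r<a$, and $e(G)=ab-r$, then either $G$ is a semi-complete subgraph of $K_{a,b}$, or $r=a-1$ and $G$ is $K_{a,b-1}$ plus a pendant edge.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:three}]
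Glue the components of an optimal graph, and drop the isolated vertices, to get a connected graph $G_0$ on $n_0\ge4$ vertices. It is not a tree, since a 4-cycle with $m-4$ pendant edges and an isolated vertex has more colorings.

Let $n_1\le n$ be the least integer with $m\le\lfloor n_1^2/4\rfloor$. Suppose that $n_0<n_1$, so that $n_1\ge5$. Pad $G_0$ to $n_1-1$ vertices, apply \eqref{eq:mantel}, and add one more isolated vertex. The result has $c\le3\cdot2^{\lfloor n_1/2\rfloor-1}<c(T_2(n_1))$, contrary to optimality.

So we may take the least $a$ with $a(n_0-a)\ge m$. Then $a\ge2$, and $b=n_0-a$ and $r=ab-m$ satisfy $0\le r\le b-a$. If $r\ge a$, then $K_{a,b-1}$ plus an isolated vertex has at least $m$ edges and
\[
c=3(2^a+2^{b-1}-2)>2^a+2^b+2^{b-1}-4\ge g(a,b,r)\ge c(G_0),
\]
which is impossible. Hence $r<a$. By \eqref{eq:g}, $G_0$ attains equality in Proposition \ref{prop:conn}, so it is standard. The formula also follows from \eqref{eq:g}.
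\end{proof}

\subsection{Proof of Proposition \ref{prop:conn}}

We induct on $n=a+b$, and abbreviate $k=b-a$ and $g=g(a,b,r)$. The bound for trees settles $a=1$, so let $a\ge2$. Then $g>2^b$ and $ab-r\ge n$. By deleting edges we may assume that $G$ has exactly $m=ab-r$ of them. Note that $m>(a-1)(b+1)$. We discuss equality only when $r<a$.

\step{Case 1: $G$ has a cut vertex.} Write $G$ as the union of connected graphs $G_1,G_2$, each with an edge, which share one vertex. Form $G^\circ$ by identifying an edge of $G_1$ with an edge of $G_2$ instead. It has $n-1$ vertices and $a(b-1)-(r-a+1)$ edges, and $c(G)=c(G_1)c(G_2)=2c(G^\circ)$.

If $r\ge a-1$, induction gives
\[
c(G)\le2g(a,b-1,r-a+1)=g-(2^a-4)(2^{r-a+1}-1)\le g.
\]
Equality with $r<a$ forces $r=a-1$ and $G^\circ=K_{a,b-1}$. This graph is not separated by the ends of an edge. So one $G_i$ is a single edge, and $G$ is $K_{a,b-1}$ plus a pendant edge.

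If $r<a-1$, then $e(G^\circ)>a(b-1)$. For $k\le2$, we get $c(G)\le2^b<g$ from \eqref{eq:mantel}. For $k\ge3$, induction gives $c(G)\le2g(a+1,b-2,k-3)=2^{a+2}+2^{b-1}+2^{k-1}-8$. This is less than $g$, because $3\cdot2^a+2^{k-1}\le2^{b-1}$.

\step{Case 2: $G$ is 2-connected and has a triangle.} If some vertex $v$ of the triangle has $d(v)\le b$, then $c(G)\le c(G-v)\le g(a-1,b,r)<g$. Otherwise the triangle has degree sum at least $3b+3$, and \eqref{eq:clique} gives $c(G)\le2^{2a-b-2}<g$.

\step{Case 3: $G$ is 2-connected and triangle-free.} If $G$ is complete bipartite, then $(a-1)(b+1)<m\le ab$ forces $G=K_{a,b}$, and we are done. Otherwise some edge $uv$ has $t=n-d(u)-d(v)\ge1$. We delete both of its ends, in the spirit of \cite{LPW}. The sets $N_u=N(u)-v$ and $N_v=N(v)-u$ are disjoint and independent. Call the $t$ vertices outside $N(u)\cup N(v)$ \emph{far}.

Let $C_1,\dots,C_s$ be the components of $G-u-v$. Each of them meets both $N_u$ and $N_v$. Obtain a simple graph $H_i$ from $C_i$ by contracting each of these two intersections to a vertex, and joining the two new vertices. Put $c_i=c(C_i)$ and $y_i=c(H_i)/2$. Then $y_i\le c_i/2$, and $y_i\le2^{t_i}$ if $C_i$ has $t_i$ far vertices.

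A coloring of $C_i$ extends to $u$ and $v$ in three ways if it comes from a coloring of $H_i$, and in at most two ways otherwise. By symmetry, each proper coloring of $uv$ therefore extends to $C_i$ in at most $c_i+y_i$ ways. Join the components by $s-1$ bridges to get a connected graph $G'$, with $c(G')=2^{s-1}\prod c_i$. Using $y_i\le c_i/2$, induction on $s$ gives $\prod(c_i+y_i)\le2^{s-1}\prod c_i+\prod y_i$. Hence
\begin{equation}\label{eq:rec}
c(G)\le2c(G')+2\prod y_i\le\min\big\{2c(G')+2^{t'+1},\ 3c(G')\big\},
\end{equation}
where $t'=t+s-1$. The graph $G'$ has $n-2$ vertices and $(a-1)(b-1)-r+t'$ edges. Also $t'\le n-4$, as $d(u),d(v)\ge s+1$. There are four possibilities.

\begin{description}
\item[(a) $t'\le r$.] Here $c(G')\le g(a-1,b-1,r-t')$, so $g-c(G)\ge(2^{t'}-2)(2^{r-t'+1}-2)\ge0$.

\item[(b) $t'=r+1$ and $k\ge2$.] Here $c(G')\le g(a,b-2,k-2)$, so $g-c(G)\ge2^{b-1}+4-2^a-2^k-2^{r+1}$. If $a=2$, then $r+1\le n-4=k$, so this is nonnegative, and zero only if $t'=n-4$. If $a\ge3$, it is at least $(2^{a-1}-3)(2^k-2)-2$, which is nonnegative, and zero only if $(a,b)=(3,5)$.

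\item[(c) $t'\ge r+2$ and $k\ge3$.] Here $c(G')\le g(a,b-2,k-3)$, so $g-3c(G')\ge(2^a-3)(2^{k-2}-2)+4>0$.

\item[(d) Otherwise,] $e(G')>\lfloor(n-2)^2/4\rfloor$, and \eqref{eq:mantel} gives $3c(G')\le3\cdot2^{b-2}<g$.
\end{description}

This proves the inequality. Suppose now that $c(G)=g$ and $r<a$. We are in (a) or (b), and the first bound of \eqref{eq:rec} is tight. So $s=1$, the graph $H_1$ is a tree, and every coloring of $G'$ has at least two extensions to $G$.

Since $H_1$ is a tree, $G$ is bipartite, and some far vertex is a leaf of $H_1$. This vertex has degree at least 2 in $G$, so we may assume that $|N_u|\ge2$. In particular $t<n-4$. Moreover, $N_u$ is complete to $N_v$. Indeed, suppose that $y\in N_u$ and $x\in N_v$ are nonadjacent. Give the two sides of $G'$ colors 1 and 3, and then recolor $x$ and $y$ with 2. This coloring has at most one extension.

We claim that $G$ is a complete bipartite graph minus a star. If $t=1$, this is now clear. Otherwise, either $t=r\ge2$ and $G'=K_{a-1,b-1}$ by induction, or we are in (b) with $(a,b)=(3,5)$ and $G'=K_{3,3}$. In both cases $G'$ is complete bipartite. As $H_1$ has no cycle, all far vertices lie on one side, which proves the claim.

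Let the sides of $G$ have sizes $a'\le b'$. Then $a'\ge a$, and the star has at most $b'-2$ edges, since $G$ is 2-connected. By \eqref{eq:g}, $c(G)\le2^{a'}+\frac32\cdot2^{b'}-4$. This is at most $2^a+2^b-4$ if $a'=a+1$, and less than $2^b$ if $a'\ge a+2$. Hence $a'=a$, and $G$ is a semi-complete subgraph of $K_{a,b}$. \hfill$\Box$

\section{Concluding remarks}

\begin{itemize}
\item We expect that for all $q\ge3$ and all $m\ge4$, every extremal graph is standard. Theorem \ref{thm:three} proves this for $q=3$, and Theorem \ref{thm:sparse} proves it for all $q$ once $m$ exceeds an absolute constant. We have not proved it when $q\ge4$ and $m$ is below that constant, and our argument gives no explicit value for the constant.

\item For $q\ge4$, our theorems do not address the range between $\kappa_qn^2$ and $t_{q-1}(n)$ edges. The answer there is likely to be more complicated. Proposition \ref{prop:sharp} shows that for large $q$, an edge inside one side of a bipartite graph can already be profitable below density $\kappa_q$.
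\end{itemize}

\appendix
\section{Calculations for complete bipartite graphs}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Let $A$ be the side of size $d$, colored uniformly at random, so that $p(K_{d,d'})=\E X_A^{d'}$. Part (i) follows from the monotonicity of power means and from $X_A\le e^{-1/q}$. For (ii), sum over the number $s$ of colors on $A$:
\[
p(K_{d,d'})\le\sum_{s\ge1}q^s(s/q)^de^{-sd'/q}\le q^{-d}\sum_{s\ge1}\big(qe^{d-d'/q}\big)^s\le q^{1-d}e^{d+1-d'/q}.
\]

For (iii), if $d>q/2$ then $z\le dd'\ell\le2dd'/q$, which suffices. Otherwise let $Y$ count the vertices of $A$ which repeat an earlier color. Then $X_A\le(1-d/q)e^{Y/(q-d)}$. Given the earlier colors, the $i$th vertex repeats one with probability at most $(i-1)/q$, so $\log\E e^{\xi Y}\le\binom d2(e^\xi-1)/q$. Also $\log(1-d/q)+d\ell\le-\binom d2/q^2$. Since $\xi-d'/q\le\xi^2$ and $\xi\le2d'/q$,
\[
z(K_{d,d'})\le\frac1q\binom d2\Big(e^\xi-1-\frac{d'}q\Big)\le\frac{d^2\xi^2e^\xi}q\le\frac{4(dd')^2e^\xi}{q^3}.\qedhere
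\]
\end{proof}

\begin{proposition}\label{prop:sharp}
Fix $1<\theta<3$, and let $n=\lfloor\theta qL\rfloor$ and $m=2n-3$, so that $m\sim\frac2\theta\kappa_qn^2$ as $q\to\infty$. For large $q$, no optimal graph with $n$ vertices and $m$ edges is standard. With $n+2$ or more vertices available, $K_{2,n-2}$ plus an isolated edge is optimal.
\end{proposition}

\begin{proof}
Let $G$ be $K_{2,n-2}$ with an edge added inside the larger side. Coloring the smaller side with one color shows that $-\log p(G)\le(1+\theta+o(1))L$.

A standard graph with $m$ edges, whose smaller side has at least three vertices, contains some $K_{d,d'}$ with $3\le d\le d'$ and $dd'\sim2\theta qL$. If $d\ge7$, Lemma \ref{lem:K}(iii) gives $z(K_{d,d'})=o(1)$, so $-\log p(K_{d,d'})\ge(2\theta-o(1))L$. If $d\le6$, then $p(K_{d,d'})=O\big(\max_{1\le s\le d}q^{s-d}e^{-sd'/q}\big)$. The maximum is at $s=1$ or $s=d$, so
\[
-\log p(K_{d,d'})\ge\big(\min\{d-1+2\theta/d,\ 2\theta\}-o(1)\big)L.
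\]
Both terms in the minimum exceed $1+\theta$, so $G$ beats all of these graphs.

The remaining standard graphs with $m$ edges are stars, and copies of $K_{2,n-2}$ plus a pendant or isolated edge. They have more than $n$ non-isolated vertices, which proves the first assertion. The second follows because extremal graphs are standard by Proposition \ref{prop:main}, and are not stars.
\end{proof}

\end{document}
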